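\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\RZ}{\mathbb{R}/\mathbb{Z}}
\newcommand{\Ps}{\mathcal{P}^*}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\mode}{\,\mathrm{mod}^*\,}

\title[A short proof of Ramar\'e's structure theorem]{Dense subsets of the primes -- A short proof of Ramar\'e's structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O.~Ramar\'e proved that a dense set of primes is approximated, on the whole Fourier circle and with no $W$-trick, by a bounded function on the integers free of small prime factors. We give a short proof that quotes only the classical large sieve inequality and Chebyshev's estimate. No restriction estimate is needed. We build the approximant from a limited number of cusps, and its boundedness then shows that no cusp has been missed. The dependence on the parameters improves. As an independent complement, we prove Ramar\'e's large sieve inequality for primes, with his constants and without any sieve majorant.
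\end{abstract}

\maketitle

\section{Overview of the results}

B.~Green in \cite{Green}, and then B.~Green \& T.~Tao in \cite{GT06}, replaced a dense set of primes by a bounded function. They did so by smoothing over a Bohr set attached to the large values of its Fourier polynomial. We use the name that O.~Ramar\'e gives in \cite{Cusps} to the points where these values occur.

\begin{defi}
Given a finite set $\Ps$ of primes, put $T^*(\alpha)=\sum_{p\in\Ps}e(p\alpha)$, where $e(x)=e^{2i\pi x}$. A point $\alpha\in\RZ$ is an \emph{$A$-cusp} when $|T^*(\alpha)|\ge T^*(0)/A$.
\end{defi}

\noindent
We write $\|x\|$ for the distance from $x$ to $\mathbb{Z}$. Points of $\RZ$ are \emph{$\delta$-well spaced} when their mutual distances are at least~$\delta$.

\subsubsection*{The decomposition}
For a real $z_0$ and a finitely supported $g$, we set
\[
P(z_0)=\prod_{p<z_0}p,\qquad V(z_0)=\prod_{p<z_0}\Bigl(1-\frac1p\Bigr),\qquad
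S(g,\alpha)=\sum_{n\in\mathbb{Z}}g(n)e(n\alpha).
\]

\begin{thm}\label{Main}
Let $\epsilon\in(0,1/3]$, $A,K\ge1$ and
\begin{equation}\label{z0}
z_0\ge(2A)^{600A^2K}/\epsilon .
\end{equation}
Let $M$ be a positive integer whose prime factors are exactly the primes $p<z_0$, and let $N\ge(Mz_0)^{1+1/\epsilon}$. For every set $\Ps$ of at least $N/(K\log N)$ primes from $[\sqrt N,N]$, there are real functions $f^\flat$ and $f^\sharp$ on $\mathbb{Z}$, vanishing outside $(-N,2N)$, such that
\[
\mathbf{1}_{\Ps}=\frac{f^\flat}{V(z_0)\log N}+f^\sharp
\]
and, for all $\alpha\in\RZ$ and all integers $\ell$ and $a$:
\begin{enumerate}[\upshape(i)]
\item $|S(f^\sharp,\alpha)|\le|T^*(\alpha)|$ and $|S(f^\flat,\alpha)|\le|T^*(\alpha)|V(z_0)\log N$;
\item $|S(f^\sharp,\alpha)|<T^*(0)/A$;
\item $0\le f^\flat(\ell)\le2(1+\epsilon)^2$, and $f^\flat(\ell)=0$ unless $(\ell,M)=1$;
\item $S(f^\flat,a/M)=T^*(a/M)V(z_0)\log N$.
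\end{enumerate}
\end{thm}

\noindent
This contains \cite[Theorem~1.5]{Cusps}, the main result of that paper, which is the case $z_0=\exp(25000A^3(\log2A)^2K)/\epsilon$.

The sum $S(g,\alpha)$ is printed in \cite{Cusps} with the condition $n\le N$. However, the function $f^\flat$ built there also extends beyond $[1,N]$, and its polynomial is computed over its whole support (see \cite[Lemma~13.2]{Cusps}). We follow that usage.

\subsubsection*{Why the proof is short}
The proof in \cite{Cusps} needs two special large sieve inequalities. One (Theorem~2.4 there) is a restriction estimate that counts the cusps. The other (Theorem~5.7 there) bounds $f^\flat$. They rest on an exact formula for the Fourier coefficients of an enveloping sieve and on a series of explicit estimates.

We reverse the order of the argument, and the first inequality disappears. We select well separated cusps, stopping if their number exceeds $128A^2K$, and we smooth with respect to these only. The result is bounded, and its polynomial is still large at the selected points. By the ordinary large sieve, there are at most $128A^2K$ such points. The selection therefore ended because no cusp was left.

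The second inequality is replaced by one application of Cauchy's inequality, since the hypothesis on $N$ lets us lower the sieve level by a power of $\log N$. A crude bound for the coefficients is then enough, and the Chinese remainder theorem provides it.

\subsubsection*{What is borrowed}
Smoothing over a Bohr set comes from \cite{Green}, and doing so inside the multiples of $M$ is the idea of \cite{Cusps}. Our majorant is Selberg's, used as an enveloping sieve as by O.~Ramar\'e \& I.~Ruzsa in \cite{RR}, with the small primes left unsifted as in \cite{Notes}. Its expression through Ramanujan sums is classical (see \cite[Section~3, Remark~II]{Cusps}). The bound of Lemma~\ref{Coeff} is derived from the exact formula in \cite[Section~4]{Notes}.

Using the boundedness of an approximant to end its own construction is akin to the energy increment of B.~Green \& T.~Tao in \cite{GT08}, though we need no iteration. W.T.~Gowers in \cite{Gowers} and O.~Reingold, L.~Trevisan, M.~Tulsiani \& S.~Vadhan in \cite{RTTV} obtained dense models without restriction estimates, by duality; see the survey \cite{Prendiville} by S.~Prendiville. Their models are not convolutions and do not come with property~(i).

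\subsubsection*{The number of cusps}
We have no use for the inequality of \cite[Theorem~2.4]{Cusps}, but it too has a short proof.

\begin{thm}\label{Few}
Let $N\ge2$ and let $\Xcal\subset\RZ$ consist of $R\ge1$ points that are $\delta$-well spaced. For all complex numbers $u_p$, we have
\[
\sum_{x\in\Xcal}\Bigl|\sum_{p\le N}u_pe(px)\Bigr|^2
\le C\,\frac{N+\delta^{-1}}{\log N}\log(2R)\sum_{p\le N}|u_p|^2
\]
with $C=19$. When $N$ and $R$ go to infinity, one may take $C=4e^\gamma+o(1)$.
\end{thm}

\noindent
Suppose that $\Ps\subset[1,N]$ has at least $N/(K\log N)$ elements, with $K\ge1$. If it has $R$ $A$-cusps that are $1/N$-well spaced, the theorem gives $R\le2CA^2K\log(2R)$, whence $R\ll A^2K\log(2AK)$.

This consequence is stated in \cite[Theorem~1.2]{Cusps} with $\log(2A)$ in place of $\log(2AK)$, and that form cannot hold uniformly in $K$. Indeed, take the primes $p\equiv1\pmod q$ of $[\sqrt N,N]$. All $q$ points $a/q$ are $1$-cusps, while $N/(|\Ps|\log N)$ tends to $\varphi(q)$, and $q/\varphi(q)$ is unbounded. That form is used in \cite[Section~11]{Cusps}. Our proof of Theorem~\ref{Main} avoids the difficulty by counting cusps modulo $1/M$, where no logarithm occurs.

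\subsubsection*{Range and limits}
When $K$ and $\epsilon$ are fixed and $\log M\ll z_0$, condition~\eqref{z0} lets $A$ grow like $(\log\log N/\log\log\log N)^{1/2}$. The exponent of $\log\log N$ in \cite{Cusps} is $1/3$. We do not revisit Theorems~1.3 and~1.4 of that paper. The proof of Theorem~\ref{Main} occupies Parts~\ref{PartSieve} and~\ref{PartStructure}, and the classical facts we use are stated in Part~\ref{PartAux}.

\part{The sieve bound}\label{PartSieve}

Throughout Parts~\ref{PartSieve} and~\ref{PartStructure}, we keep the hypotheses of Theorem~\ref{Main} and set
\[
V=V(z_0)=\frac{\varphi(M)}{M},\qquad \lambda=\log N,\qquad
L=\lceil N/M\rceil,\qquad z=\sqrt L/\lambda^9 .
\]
The hypothesis on $N$ and \eqref{Cheb} give $\epsilon\lambda\ge(1+\epsilon)\log M\ge z_0/2\ge1/\epsilon$. It follows that $\log L\ge\lambda/(1+\epsilon)$, that $\lambda\ge z_0\ge2^{600}$, and that $\epsilon\lambda\ge\sqrt\lambda\ge100\log\lambda$. We retain
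\begin{equation}\label{Sizes}
\lambda\ge z_0,\qquad
2\log z=\log L-18\log\lambda\ge\frac{1-\epsilon/4}{1+\epsilon}\,\lambda .
\end{equation}

\section{On the majorant and its coefficients}

Let us call a positive integer \emph{admissible} when it is square-free and prime to~$M$. For $x\in\mathbb{Q}/\mathbb{Z}$ of exact denominator $q$, put $u(x)=\mu(q)/\varphi(q)$. Let $\Fcal$ be the set of those $x$ whose denominator is admissible and at most $z$. We define
\[
\Psi(n)=\sum_{x\in\Fcal}u(x)e(nx),\qquad
G=\sum_{x\in\Fcal}u(x)^2=\sum_{\substack{q\le z\\(q,M)=1}}\frac{\mu^2(q)}{\varphi(q)} .
\]
The function $\Psi$ is real, and $G\ge V\log z$ by Lemma~\ref{Glow}. The Ramanujan sum $\sum_{a\mode q}e(na/q)$, taken over the reduced classes, equals $\mu(q)$ when $(n,q)=1$. Hence $\Psi(p)=G$ for every prime $p>z$, and $\Psi^2/G^2$ majorizes the characteristic function of these primes. We expand
\[
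\Psi(n)^2=\sum_{t\in\mathbb{Q}/\mathbb{Z}}w(t)e(nt),\qquad
w(t)=\sum_{\substack{x,y\in\Fcal\\x+y=t}}u(x)u(y).
\]
Only those $t$ whose denominator is admissible and at most $z^2$ occur, and $w(0)=G$. Let $\omega(r)$ be the number of prime factors of $r$.

\begin{lem}\label{Coeff}
When $t$ has admissible denominator $r$, we have $|w(t)|\le4^{\omega(r)}G/r$.
\end{lem}

\begin{proof}
Each $x\in\Fcal$ is uniquely of the form $x'+s$, where $rx'=0$ and the denominator of $s$ is prime to $r$. Then $s\in\Fcal$ and $u(x)u(t-x)=u(x')u(t-x')u(s)^2$. On summing over $s$, we get
\[
|w(t)|\le G\sum_{rx'=0}|u(x')u(t-x')|
=G\prod_{p|r}\Bigl(\frac{2}{p-1}+\frac{p-2}{(p-1)^2}\Bigr).
\]
The equality is the Chinese remainder theorem: the component of $x'$ at $p$ is either $0$, or that of $t$, or one of $p-2$ other values. Each factor is at most $3/(p-1)\le4/p$, since $p\ge z_0$.
\end{proof}

\section{A Brun--Titchmarsh inequality for difference sets}

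\begin{lem}\label{BT}
Let $\Bcal\subset\{0,\dots,L-1\}$ satisfy $|\Bcal|\ge44L/(\epsilon z_0)$, and let $\ell\in\mathbb{Z}$. The proportion of pairs $(b,b')\in\Bcal^2$ for which $\ell+M(b-b')$ is a prime $\ge\sqrt N$ is at most $2(1+\epsilon)^2/(V\lambda)$.
\end{lem}

\begin{proof}
Let us set
\begin{equation}\label{defsigma}
\sigma(\alpha)=\frac1{|\Bcal|}\sum_{b\in\Bcal}e(b\alpha),\qquad
W(r)=\sum_{a\mode r}|\sigma(a/r)|^2 .
\end{equation}
In this proof, $r$ runs over the admissible integers up to $z^2$. Multiplication by $M$ permutes the reduced classes modulo such an $r$. Since $z<\sqrt N$, the majorant and Lemma~\ref{Coeff} bound our proportion by
\begin{equation}\label{Start}
\frac1{G^2}\sum_tw(t)e(\ell t)|\sigma(Mt)|^2\le\frac{1+E}{G},
\quad\text{where}\quad E=\sum_{r>1}\frac{4^{\omega(r)}}{r}W(r).
\end{equation}
The large sieve inequality (Lemma~\ref{LS}) gives, as $r\le L$,
\[
W(r)\le\frac{2L}{|\Bcal|},\qquad\text{and}\qquad
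\sum_{r\le Q}W(r)\le\frac{2Q^2}{|\Bcal|}\quad\text{when }Q\ge\sqrt L .
\]

Every prime factor of $r$ is at least $z_0$, so $4^{\omega(r)}/r\le4/z_0$ when $r>1$. The terms with $r\le\sqrt L$ thus contribute at most $8L/(z_0|\Bcal|)$ to $E$.

For the other terms, partial summation yields
\[
\sum_{r>\sqrt L}\frac{W(r)}r\le\frac{4z^2}{|\Bcal|}.
\]
Moreover $16^{\omega(r)}$ counts the ways of writing $r$ as an ordered product of $16$ factors, so that
\[
\sum_r\frac{16^{\omega(r)}}{r}W(r)\le\frac{2L}{|\Bcal|}\Bigl(\sum_{n\le z^2}\frac1n\Bigr)^{16}
\le\frac{2L\lambda^{16}}{|\Bcal|}.
\]
By Cauchy's inequality, the terms with $r>\sqrt L$ contribute at most $\sqrt8L/(\lambda|\Bcal|)$ to~$E$.

Since $\lambda\ge z_0$, we obtain $E\le11L/(z_0|\Bcal|)\le\epsilon/4$. By \eqref{Sizes}, the bound in \eqref{Start} is at most
\[
\frac{1+\epsilon/4}{V\log z}
\le\frac{2(1+\epsilon)}{V\lambda}\cdot\frac{1+\epsilon/4}{1-\epsilon/4}
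\le\frac{2(1+\epsilon)^2}{V\lambda}.\qedhere
\]
\end{proof}

\part{The decomposition}\label{PartStructure}

\section{An approximant built from few cusps}

Let us set $R=\lfloor128A^2K\rfloor+1$ and $H=\lceil13A\rceil\le(2A)^4$. We choose $A$-cusps $\xi_1,\dots,\xi_k$ such that $M\xi_1,\dots,M\xi_k$ are $1/L$-well spaced, with $k$ as large as possible \emph{subject to $k\le R$}.

Cut $[0,1)^{k+1}$ into $H^{k+1}$ cubes of side $1/H$ and consider the points
\[
\bigl(b/L,\{bM\xi_1\},\dots,\{bM\xi_k\}\bigr),\qquad b=0,\dots,L-1,
\]
where braces denote fractional parts. Select a cube containing the largest number of them, and let $\Bcal$ be the corresponding set of integers $b$. As $k+1\le130A^2K$, condition~\eqref{z0} gives
\[
|\Bcal|\ge L(2A)^{-520A^2K}\ge44L/(\epsilon z_0).
\]
Our approximant is
\[
g(\ell)=\frac1{|\Bcal|^2}\sum_{b,b'\in\Bcal}\mathbf{1}_{\Ps}\bigl(\ell+M(b-b')\bigr).
\]
The members of $\Ps$ exceed $z_0$, so $g$ is supported on the integers of $(-N,2N)$ that are prime to $M$. With $\sigma$ as in \eqref{defsigma}, Lemma~\ref{BT} and a direct expansion give
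\begin{equation}\label{gfacts}
0\le g\le\frac{2(1+\epsilon)^2}{V\lambda}\le\frac4{V\lambda},\qquad
S(g,\alpha)=T^*(\alpha)|\sigma(M\alpha)|^2 .
\end{equation}

\begin{lem}\label{Near}
If $\|M(\alpha-\xi_j)\|\le1/L$ for some $j$, then $1-|\sigma(M\alpha)|^2\le1/(2A)$.
\end{lem}

\begin{proof}
For $b,b'\in\Bcal$, we have $|b-b'|\le L/H$ and $\|(b-b')M\xi_j\|\le1/H$. Therefore $\|(b-b')M\alpha\|\le2/H$, and
\[
1-|\sigma(M\alpha)|^2=\frac1{|\Bcal|^2}\sum_{b,b'\in\Bcal}\bigl(1-\cos(2\pi(b-b')M\alpha)\bigr)
\le\frac{8\pi^2}{H^2}\le\frac1{2A}.\qedhere
\]
\end{proof}

\section{No cusp is missed. Proof of Theorem~\ref{Main}}

\begin{lem}\label{Count}
We have $k\le128A^2K$.
\end{lem}

\begin{proof}
By \eqref{gfacts} and Lemma~\ref{Near}, we have $|S(g,\xi_j)|\ge T^*(0)/(2A)$ for every $j$. We split this sum into reduced classes modulo $M$ and apply Cauchy's inequality, getting
\[
k\,\frac{T^*(0)^2}{4A^2}\le\varphi(M)\sum_{c\mode M}\ \sum_{j\le k}
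\Bigl|\sum_mg(c+Mm)e(mM\xi_j)\Bigr|^2 .
\]
For each $c$, the variable $m$ is confined to $3L$ consecutive integers, and the points $M\xi_j$ are $1/L$-well spaced. We use Lemma~\ref{LS}, then \eqref{gfacts} together with $\sum_\ell g(\ell)=T^*(0)$ and $L\varphi(M)\le2NV$. The right-hand side is at most
\[
4L\varphi(M)\sum_\ell g(\ell)^2\le8NV\cdot\frac{4T^*(0)}{V\lambda}\le32K\,T^*(0)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We take $f^\flat=V\lambda g$ and $f^\sharp=\mathbf{1}_{\Ps}-g$. Property~(iii) has been established above. By \eqref{gfacts},
\[
S(f^\flat,\alpha)=V\lambda\,T^*(\alpha)|\sigma(M\alpha)|^2,\qquad
S(f^\sharp,\alpha)=T^*(\alpha)\bigl(1-|\sigma(M\alpha)|^2\bigr).
\]
Since $|\sigma|\le1$, and $\sigma=1$ at the integers, (i) and (iv) follow. So does (ii) when $\alpha$ is not an $A$-cusp.

Let finally $\alpha$ be an $A$-cusp. Lemma~\ref{Count} shows that $k<R$. Hence $\|M(\alpha-\xi_j)\|<1/L$ for some $j$, as we could otherwise have added $\alpha$ to our family. Lemma~\ref{Near} now gives $|S(f^\sharp,\alpha)|\le T^*(0)/(2A)$, which completes the proof of~(ii).
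\end{proof}

\part{A complement on the number of cusps}

\section{One omitted prime per pair. Proof of Theorem~\ref{Few}}

We spread each point $x$ over its translates $x+a/q$ by means of the inequality of H.L.~Montgomery from \cite{Mont}. For rational points, gaining a logarithm in this way goes back to E.~Bombieri \& H.~Davenport in \cite{BD}; see P.~Srivastav in \cite{Sri} for a related argument at other points. The difficulty is to keep the translates well spaced. For an arbitrary set $\Xcal$, it is enough to forbid one prime for each pair of points.

\begin{proof}[Proof of Theorem~\ref{Few}]
Put $\lambda=\log N$. We may assume that $\lambda>C\log(2R)$, as Lemma~\ref{LS} is otherwise sufficient. Since $4e^\gamma>7$, we then have $R\le N^{1/7}$. We now set
\[
z=(N/\lambda)^{1/4},\qquad \delta'=\min\bigl(\delta,1/(2z^4)\bigr),\qquad
U(\alpha)=\sum_{z<p\le N}u_pe(p\alpha).
\]

\smallskip\noindent\emph{Spacing.}
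Given distinct $x,x'\in\Xcal$, at most one $t\in\mathbb{Q}/\mathbb{Z}$ of denominator at most $z^2$ satisfies $\|x-x'-t\|<\delta'$. If it exists, it is non-zero, and we attach to the pair $\{x,x'\}$ one prime factor of its denominator. Let $d_x$ be the product of the primes attached to the pairs containing $x$. It has fewer than $R$ prime factors.

The points
\[
x+a/q\qquad\bigl(x\in\Xcal,\quad q\le z,\quad(q,d_x)=1,\quad a\mode q\bigr)
\]
are $\delta'$-well spaced. This is clear for two points with the same $x$. If $x\ne x'$ and $\|x+a/q-x'-a'/q'\|<\delta'$, then $t=a'/q'-a/q$. The prime attached to $\{x,x'\}$ would then divide $qq'$, which is impossible because it divides both $d_x$ and $d_{x'}$.

\smallskip\noindent\emph{The main inequality.}
When $q\le z$, we have $\sum_{a\mode q}U(x+a/q)=\mu(q)U(x)$. Cauchy's inequality turns this into Montgomery's:
\[
\frac{\mu^2(q)}{\varphi(q)}|U(x)|^2\le\sum_{a\mode q}|U(x+a/q)|^2 .
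\]
We sum over $q\le z$ prime to $d_x$ and over $x$. With $\Pi=\max_xd_x/\varphi(d_x)$, Lemmas~\ref{Glow} and~\ref{LS} give
\[
\sum_{x\in\Xcal}|U(x)|^2\le\Pi\,\frac{N+\delta^{-1}+2z^4}{\log z}\sum_{z<p\le N}|u_p|^2 .
\]
For the primes $p\le z$, the same kind of inequality holds trivially with the factor $Rz\le\sqrt N$. By the inequalities of Minkowski and Cauchy, the sum of the two factors is valid for the full range $p\le N$. It is thus enough to check that
\begin{equation}\label{Last}
4\Pi\,\frac{\lambda+2}{\lambda-\log\lambda}+\frac{\lambda}{\sqrt N}\le C\log(2R).
\end{equation}

\smallskip\noindent\emph{The constants.}
For any integer $y\ge2$, we split the prime factors of $d_x$ at $y$ and use \eqref{Mertens}, getting
\[
\Pi\le e^\gamma\log(2y)\prod_{y<n\le y+R}\frac n{n-1}=e^\gamma\Bigl(1+\frac Ry\Bigr)\log(2y).
\]
The choice $y=\lceil R\log R\rceil$ proves \eqref{Last} with $C=4e^\gamma+o(1)$.

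Let now $C=19$. When $R=1$, we have $\Pi=1$ and $\lambda>13$, so the left-hand side of \eqref{Last} is less than $6<19\log2$. When $R\ge2$, we have $\lambda>26$, so $(\lambda+2)/(\lambda-\log\lambda)\le5/4$. The choice $y=R$ then bounds the left-hand side by $10e^\gamma\log(2R)+1\le19\log(2R)$.
\end{proof}

\part{Classical auxiliaries}\label{PartAux}

\section{On the large sieve and on primes}

The large sieve inequality is taken from \cite[Theorem~1]{MV} by H.L.~Montgomery \& R.C.~Vaughan.

\begin{lem}\label{LS}
If $(a_n)$ is supported on at most $Y$ consecutive integers and $\Xcal\subset\RZ$ is $\delta$-well spaced, then
\[
\sum_{x\in\Xcal}\Bigl|\sum_na_ne(nx)\Bigr|^2\le(Y+\delta^{-1})\sum_n|a_n|^2 .
\]
\end{lem}

The next bound is found in \cite{vLR} by J.H.~van Lint \& H.-E.~Richert.

\begin{lem}\label{Glow}
For $z\ge1$ and any integer $d\ge1$, we have
$\displaystyle\sum_{\substack{q\le z\\(q,d)=1}}\frac{\mu^2(q)}{\varphi(q)}\ge\frac{\varphi(d)}d\log z$.
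\end{lem}

\begin{proof}
Multiply the sum by $d/\varphi(d)$ and expand every $1/(p-1)$ and $p/(p-1)$ as a geometric series. We obtain the sum of $1/n$ over those $n$ for which the primes dividing $n$ but not $d$ have product at most $z$. Every $n\le z$ is among them.
\end{proof}

We use Chebyshev's estimate in the form
\begin{equation}\label{Cheb}
\log P(y)\ge y/2\qquad(y\ge100),
\end{equation}
which follows from \cite[(3.16)]{RS} by J.B.~Rosser \& L.~Schoenfeld. For Theorem~\ref{Few} only, we also use Mertens' estimate in the form (see \cite[Lemma~2.5]{Notes})
\begin{equation}\label{Mertens}
\prod_{p\le y}\frac p{p-1}\le e^\gamma\log(2y)\qquad(y\ge2).
\end{equation}

\end{document}
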